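\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CH}{CH}

\title{Correlation inequalities for non-realizable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huh, Micha{\l}ek, Wang, and Xiao proved a negative correlation inequality for covers of a basis of a linearly realizable matroid, and conjectured that realizability is unnecessary. We prove their conjecture for asymptotically almost all matroids and for all matroids of rank at most four. For an arbitrary matroid, we prove it for sunflower covers, and for all covers up to an explicit exponential factor. We also show that nef classes in the augmented Chow ring of any matroid satisfy a numerical form of the symmetric basis-exchange property. This gives the sharp reverse Khovanskii--Teissier inequality between divisors and curves in every rank, and the Chow ring form of the conjecture in rank at most three.
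\end{abstract}

\maketitle

\section{Introduction}

The number of points in a finite subset of a product is controlled by the sizes of its coordinate projections. The set of bases of a matroid is not given as a subset of a product, but there are natural candidates for its projections, namely the sets of bases of its contractions. It is reasonable to ask whether they control the number of bases in the same way.

Let $M$ be a matroid of rank $d$ on a finite set $E$; we follow \cite{Oxley} for terminology. We write $\Pr(I)$ for the proportion of the bases of $M$ that contain a given set $I$. Subsets $I_1,\dots,I_m$ of a basis $B$ form an \emph{$r$-cover} of $B$ if each element of $B$ lies in exactly $r$ of them.

\begin{conjecture}[{\cite[Conjecture 6.2]{HMWX}}]\label{conj:bases}
For any matroid $M$ and any $r$-cover $I_1,\dots,I_m$ of a basis $B$ of $M$, we have
\begin{equation}\label{eq:cover}
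\Pr(B)^r\le \Pr(I_1)\Pr(I_2)\cdots\Pr(I_m).
\end{equation}
\end{conjecture}

Huh, Micha{\l}ek, Wang, and Xiao proved \eqref{eq:cover} for matroids that are linearly realizable over a field, using volumes of divisors on projective varieties \cite[Theorem 6.1]{HMWX}. For arbitrary matroids, they observed that the case $m=r+1$ follows from the exchange theorem of Greene and Magnanti \cite{GM}. The partition of $B$ into singletons is covered by the log-concavity of the basis generating polynomial \cite{AOV,BH}; see \cite[Proposition 16]{AD}. The inequality cannot be proved one pair of elements at a time, because two elements of a matroid may be positively correlated \cite{SW,HSW}.

A property holds for \emph{asymptotically almost all matroids} if the proportion of matroids on $\llbracket n\rrbracket=\{1,\dots,n\}$ that have it tends to $1$. By a theorem of Nelson \cite{Nelson}, asymptotically almost all matroids are not linearly realizable over any field. Our first result shows that the conjecture nevertheless holds for almost all of them.

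\begin{theorem}\label{thm:almost}
Asymptotically almost all matroids satisfy \eqref{eq:cover} for every cover of every basis.
\end{theorem}

The remaining theorems place no restriction on the matroid. Let $b$ be an element of $B$, and let $P_1\sqcup\dots\sqcup P_s$ be a partition of $B\setminus b$ with $s\ge2$. The sets $P_j\cup b$ form a sunflower with kernel $b$. Their complements in $B$, together with $s-1$ copies of $\{b\}$, form an $(s-1)$-cover of $B$, which we call a \emph{sunflower cover}.

\begin{theorem}\label{thm:sunflower}
Every matroid satisfies \eqref{eq:cover} for every sunflower cover:
\[
\Pr(B)^{s-1}\le \Pr(\{b\})^{s-1}\prod_{j=1}^s\Pr\big(B\setminus(P_j\cup b)\big).
\]
In particular, for any partition $B=\{b\}\sqcup I\sqcup J$, we have
\[
\Pr(B)\le\Pr(\{b\})\Pr(I)\Pr(J).
\]
\end{theorem}

Equality holds for direct sums of matroids of rank one. Theorem~\ref{thm:sunflower} is not a formal consequence of log-concavity and the bipartition inequalities. Indeed, \cite[Example 5.4]{HMWX} is a Lorentzian quartic that satisfies all reverse Khovanskii--Teissier inequalities and violates the inequality for the partition $\{1\},\{2\},\{3,4\}$.

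\begin{corollary}\label{cor:rank4}
Conjecture~\ref{conj:bases} holds for all matroids of rank at most four.
\end{corollary}

When both the matroid and the cover are arbitrary, we have the following weaker bound. Here $\gamma$ is Euler's constant, so that $e^\gamma<1.79$.

\begin{theorem}\label{thm:approx}
For any matroid of rank $d$ and any $r$-cover $I_1,\dots,I_m$ of a basis $B$, we have
\[
\Pr(B)^r\le e^{\gamma d(m-r)}\Pr(I_1)\Pr(I_2)\cdots\Pr(I_m).
\]
\end{theorem}

Conjecture~\ref{conj:bases} is a special case of a statement about the \emph{augmented Chow ring} $\CH(M)$ of Braden, Huh, Matherne, Proudfoot, and Wang \cite{SS}, which we review in Section~\ref{sec:chow}. We write $(\xi)$ for the degree of a class $\xi\in\CH^d(M)$, and $\alpha^{[k]}$ for $\alpha^k/k!$. For a collection of classes $\beta=(\beta_e)$ and multisets $I\subseteq B$ on its index set, put
\[
\beta^{[I]}=\prod_e\beta_e^{[I(e)]}\quad\text{and}\quad \binom BI=\prod_e\binom{B(e)}{I(e)}.
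\]
Multisets $I_1,\dots,I_m\subseteq B$ form an \emph{$r$-cover} of $B$ if their sum is $rB$.

\begin{conjecture}[{\cite[Section 6.1]{HMWX}}]\label{conj:chow}
Let $I_1,\dots,I_m$ be an $r$-cover of a multiset $B$ of cardinality $d$. For any matroid $M$ of rank $d$ and any nef classes $\alpha$ and $\beta_e$ in $\CH^1(M)$, we have
\[
\Big(\beta^{[B]}\Big)^r\Big(\alpha^{[d]}\Big)^{m-r}\prod_{j=1}^m\binom B{I_j}\le\prod_{j=1}^m\Big(\beta^{[I_j]}\alpha^{[d-|I_j|]}\Big).
\]
\end{conjecture}

For nef divisors on projective varieties, this is \cite[Theorem 1.2]{HMWX}. The case of bipartitions is the \emph{reverse Khovanskii--Teissier inequality} \cite{LX,JL}, and the case in which one part is a singleton goes back to Siu \cite{Siu}. The proofs use sections of line bundles or solutions of Monge--Amp\`ere equations, which are not available for a general matroid. We obtain Siu's inequality for all matroids from a stronger, multilinear inequality.

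\begin{theorem}\label{thm:exchange}
Let $M$ be a matroid of rank $d\ge1$. For any nef classes $\alpha_1,\dots,\alpha_d$ and $\beta_1,\dots,\beta_d$ in $\CH^1(M)$, we have
\[
\Big(\alpha_1\cdots\alpha_d\Big)\Big(\beta_1\cdots\beta_d\Big)\le\sum_{i=1}^d\Big(\beta_1\prod_{j\ne i}\alpha_j\Big)\Big(\alpha_i\,\beta_2\cdots\beta_d\Big).
\]
In particular, for any nef class $\alpha$, we have
\begin{equation}\label{eq:siu}
\Big(\beta_1\cdots\beta_d\Big)\Big(\alpha^{[d]}\Big)\le\Big(\beta_1\,\alpha^{[d-1]}\Big)\Big(\beta_2\cdots\beta_d\,\alpha\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rank3}
Conjecture~\ref{conj:chow} holds for all matroids of rank at most three.
\end{corollary}

\begin{example}\
\begin{enumerate}[(1)]\itemsep 2pt
\item Each $i\in E$ defines a nef class $y_i$. A product of $d$ such classes has degree $1$ if the indices form a basis, and degree $0$ otherwise. For these classes, Theorem~\ref{thm:exchange} is the symmetric basis-exchange property. Equality holds in \eqref{eq:siu} when the $\beta_i$ are the classes of the elements of a basis and $\alpha$ is their sum.
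\item The inequality \eqref{eq:siu} does not follow from the Lorentzian property, already when $d=3$; see \cite[Example 5.3]{HMWX}.
\item The multilinear inequality fails on general projective varieties. On the square of an elliptic curve, let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be the curves $x+y=0$, $x-y=0$, $x=0$, $y=0$. The left-hand side is $4$, and the right-hand side is $2$.
\end{enumerate}
\end{example}

We do not prove either conjecture in full. For instance, our results leave open Conjecture~\ref{conj:bases} for partitions of type $(1,1,1,2)$, and Conjecture~\ref{conj:chow} for partitions of type $(2,2)$.

\subsection*{Outline of proofs}

\begin{enumerate}[(1)]\itemsep 2pt
\item If few $d$-element sets are nonbases of $M$, then few $d$-element sets fail to span a given contraction of $M$. Encoding sets by the course of a greedy search, we show that this forces the contraction to have many bases. Theorem~\ref{thm:almost} then follows from a result of Pendavingh and van der Pol (Section~\ref{sec:almost}).
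\item For Theorem~\ref{thm:sunflower}, we map the bases of $M$ to the bases of $M/b$ in such a way that the union of any $s$ bases in one fiber determines the fiber. The matroid partition theorem splits this union in at least $s!$ ways, which bounds the $s$-th moment of the fiber sizes (Section~\ref{sec:sunflower}).
\item For Theorem~\ref{thm:approx}, we compare the logarithm of the number of bases with the expected maximum weight of a basis under random weights. The latter is a linear function of the rank function (Section~\ref{sec:approx}).
\item For Theorem~\ref{thm:exchange}, we lift $\alpha_1,\dots,\alpha_d$ to nef classes on the matroid obtained by adding a coloop. The product of the lifts is a curve class, and a dimension count restricts the divisors that it can meet (Section~\ref{sec:chow}).
\end{enumerate}
The two corollaries are deduced in Section~\ref{sec:applications}.

\section{Contractions along a basis}\label{sec:prelim}

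We regard a contraction $M/I$ as a matroid on $E$ in which the elements of $I$ are loops. Fix a basis $B$ of $M$. For $S\subseteq B$, let $M_S=M/(B\setminus S)$. This is a matroid of rank $|S|$, with rank function
\[
\rk_S(T)=\rk\big(T\cup(B\setminus S)\big)-|B\setminus S|.
\]
For fixed $T\subseteq E$, the function $S\mapsto\rk_S(T)$ is submodular and vanishes at the empty set. Let $g_S$ be the number of bases of $M_S$. Since $\Pr(B\setminus S)=g_S/g_B$, the inequality \eqref{eq:cover} is equivalent to
\begin{equation}\label{eq:dual}
g_B^{m-r}\le g_{S_1}g_{S_2}\cdots g_{S_m},\quad\text{where $S_j=B\setminus I_j$}.
\end{equation}
We will use the \emph{matroid partition theorem} of Edmonds and Nash-Williams \cite[Chapter 11]{Oxley}:
\begin{quote}
\emph{Let $N_1,\dots,N_s$ be matroids on $E$, and let $X\subseteq E$. If $\sum_j\rk_{N_j}(T)\ge|T|$ for all $T\subseteq X$, then there is a partition $X=X_1\sqcup\dots\sqcup X_s$ with $X_j$ independent in $N_j$.}
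\end{quote}
For disjoint $S,S'\subseteq B$, we have $\rk_S+\rk_{S'}\ge\rk_{S\cup S'}$. Thus every basis of $M_{S\cup S'}$ is the union of a basis of $M_S$ and a basis of $M_{S'}$, as in \cite{GM}, and
\begin{equation}\label{eq:bip}
g_{S\cup S'}\le g_S\,g_{S'}.
\end{equation}

\section{Matroids with few nonbases}\label{sec:almost}

The following lemma is a variant of the classical encoding of subsets by activities.

\begin{lemma}\label{lem:search}
Let $Q$ be a matroid of rank $s$ on $n$ elements with $g$ bases, and let $u$ be the number of $(s+k)$-element sets that do not span $Q$. For any integer $a$ with $s\le a\le n-k$, we have
\[
\left(\binom as-g\right)\binom{n-a}k\le u.
\]
\end{lemma}

\begin{proof}
Order the ground set. Given a subset $X$, we examine all the elements one at a time, asking whether they belong to $X$. At each step we examine the least unexamined element outside the closure of the elements of $X$ found so far. If there is no such element, we examine the least unexamined element. Let $T(X)\subseteq\llbracket n\rrbracket$ be the set of steps at which an element of $X$ is found. The element examined at step $t$ is determined by $T(X)\cap\llbracket t-1\rrbracket$. Hence $T$ is a cardinality-preserving bijection onto the set of subsets of $\llbracket n\rrbracket$.

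Suppose that $X$ spans $Q$. As long as the elements found do not span $Q$, some unexamined element lies outside their closure. Therefore the first $s$ elements found form a basis. This basis is $T^{-1}(A)$, where $A$ consists of the $s$ least members of $T(X)$.

There are at least $\binom as-g$ sets $A\subseteq\llbracket a\rrbracket$ of cardinality $s$ such that $T^{-1}(A)$ is not a basis. For each of them and each $k$-element set $A'\subseteq\llbracket n\rrbracket\setminus\llbracket a\rrbracket$, the set $T^{-1}(A\cup A')$ does not span $Q$.
\end{proof}

\begin{proposition}\label{prop:few}
The following holds for all sufficiently large $n$. Let $M$ be a matroid of rank $d$ on $n$ elements, with $n/3\le d\le 2n/3$. If the proportion of nonbases among the $d$-element sets is at most $n^{-2/3}$, then
\[
\Pr(I)\ge\Pr(B)^{|I|/d}\quad\text{for every basis $B$ and every $I\subseteq B$}.
\]
\end{proposition}

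\begin{proof}
Put $k=|I|$ and $s=d-k$. We may suppose that both are positive. Let $g$ be the number of bases of $M/I$, and let $U=\binom nd$. Since $g_B\le U$, it is enough to prove $g\ge U^{s/d}$. Every basis of $M$ spans $M/I$, so Lemma~\ref{lem:search} gives
\begin{equation}\label{eq:few}
g\ge\binom as\left(1-\frac{n^{-2/3}}{p_a}\right),\quad\text{where}\quad p_a=\frac1U\binom as\binom{n-a}k,
\end{equation}
for any $a$ with $s\le a\le n-k$.

Let $\rho=n/d\in[3/2,3]$, and let $\lambda(t)=t\log t-(t-1)\log(t-1)$. By Stirling's formula and Taylor's theorem, for positive integers $x,y$ with $5/4\le x/y\le R$, we have
\begin{equation}\label{eq:stirling}
\log\binom xy=y\lambda(\rho)+(x-\rho y)\lambda'(\rho)-\frac12\log y+O_R\left(1+\frac{(x-\rho y)^2}y\right).
\end{equation}
We will choose an absolute constant $L$, and then an absolute constant $K\ge3$.

\emph{Case 1}: $k>K$. Put $\mu=\min(s,k)$ and $a_0=\lceil\rho s\rceil\le3s$. By \eqref{eq:stirling} with $R=3$,
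\[
\log\binom{a_0}s-\frac sd\log U=\frac s{2d}\log d-\frac12\log s+O(1)\ge-\frac12\log\mu-O(1).
\]
The last inequality is clear when $\mu=s$. When $\mu=k$, it follows from $\log s\le\log d$ and $(\log d)/d\le(\log k)/k$. Now let $a=a_0+\lceil L\sqrt\mu\rceil$. We have
\[
\binom as\Big/\binom{a_0}s\ge\left(\frac a{a_0}\right)^s\ge\frac{s(a-a_0)}{a_0}\ge\frac{L\sqrt\mu}3.
\]
Fix $L$ so large that these two estimates give $\binom as\ge2U^{s/d}$. Note that
\[
0\le a-\rho s=\rho k-(n-a)\le 2+L\sqrt\mu.
\]
Fix $K$ so large that this implies $n-a\ge5k/4$ whenever $k>K$. We may then apply \eqref{eq:stirling}, with $R=L+4$, to all three binomial coefficients in $p_a$. The terms involving $\lambda$ and $\lambda'$ cancel, and we get
\[
\log p_a=\frac12\log\frac d{sk}+O(1)\ge-\frac12\log n-O(1).
\]
For large $n$, the inequality \eqref{eq:few} gives $g\ge\frac12\binom as\ge U^{s/d}$.

\emph{Case 2}: $k\le K$. Take $a=n-k$, so that $p_a=\binom as/U=(1+o(1))\rho^{-k}$. By \eqref{eq:few}, we have $g\ge(1-o(1))\rho^{-k}U$. On the other hand,
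\[
U^{1/d}=(1+o(1))\,\rho\left(\frac\rho{\rho-1}\right)^{\rho-1}\ge(\sqrt3-o(1))\,\rho.
\]
Thus $g\ge U^{1-k/d}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
For any $\varepsilon>0$, asymptotically almost all matroids on $\llbracket n\rrbracket$ have rank between $(1/2-\varepsilon)n$ and $(1/2+\varepsilon)n$ \cite{LOSW}. By the main result of \cite{PvdP}, the proportion of nonbases is $O((\log n)^3/n)$ for asymptotically almost all matroids. So Proposition~\ref{prop:few} applies to asymptotically almost all matroids. Since $\sum_j|I_j|=rd$, multiplying its inequalities for $I_1,\dots,I_m$ gives \eqref{eq:cover}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sunflower}}\label{sec:sunflower}

Put $S_j=P_j\cup b$. By \eqref{eq:dual}, our goal is the inequality
\begin{equation}\label{eq:sunflower}
g_B^{s}\le g_{B\setminus b}^{s-1}\,g_{S_1}\cdots g_{S_s}.
\end{equation}
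As in the usual proof of the Loomis--Whitney inequality in dimension three, we estimate a moment of the fiber sizes of one projection. We first have to construct the projection.

Let $C=E\setminus\cl(B\setminus b)$, the set of nonloops of the rank one matroid $M_{\{b\}}$. Fix a total order on $E$ in which $C$ is an initial segment. A basis $X$ of $M$ contains a unique circuit $D$ of $M/b$. Let $x(X)$ be the least element of $D$, and define
\[
\pi(X)=X\setminus x(X),
\]
which is a basis of $M/b$. Since $D$ is independent in $M$ and dependent in $M/b$, we have $b\in\cl(D)$. Hence $D$ meets $C$, and so $x(X)\in C$.

For a basis $W$ of $M/b$, let $L(W)\subseteq C$ be the set of elements $x(X)$ with $\pi(X)=W$. We have
\begin{equation}\label{eq:loads}
\sum_W|L(W)|=g_B.
\end{equation}

\begin{lemma}\label{lem:union}
Let $x_1,\dots,x_s$ be distinct elements of $L(W)$, and let $Z=W\cup\{x_1,\dots,x_s\}$.
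\begin{enumerate}[(1)]\itemsep 2pt
\item The set $Z$ determines $W$.
\item There are at least $s!$ ordered partitions $Z=Y_1\sqcup\dots\sqcup Y_s$ such that $Y_j$ is a basis of $M_{S_j}$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), work in $M/b$, which is spanned by $Z$. The elements of $Z$ that are not spanned by larger elements of $Z$ form a basis. Each $x_i$ is the least element of a circuit contained in $Z$, so this basis contains no $x_i$. It is therefore equal to $W$.

For (2), let $X=W\cup x_s$, which is a basis of $M$, and let $\sigma:\llbracket s-1\rrbracket\to\llbracket s\rrbracket$ be any of the $s!$ injections. It is enough to construct a partition with $x_i\in Y_{\sigma(i)}$ for all $i<s$. Since $B\setminus S_j\subseteq B\setminus b$, no element of $C$ is a loop of $M_{S_j}$. Define
\[
N_j=\begin{cases}M_{S_j}/x_i&\text{if $j=\sigma(i)$},\\ M_{S_j}&\text{if $j$ is not in the image of $\sigma$}.\end{cases}
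\]
The ranks of these matroids add up to $\sum_j(|P_j|+1)-(s-1)=d$.

Let $T$ be a subset of $X$. Applying the submodularity of $S\mapsto\rk_S(T)$ to the sets $S_1\cup\dots\cup S_{j-1}$ and $S_j$ for $j=2,\dots,s$, we get
\begin{equation}\label{eq:ranks}
\sum_{j=1}^s\rk_{S_j}(T)\ge|T|+(s-1)\rk_{\{b\}}(T).
\end{equation}
If $T$ meets $C$, then $\rk_{\{b\}}(T)=1$, and each of the $s-1$ contractions lowers the rank of $T$ by at most one. If $T$ does not meet $C$, then $T\cup(B\setminus S_j)$ lies in the flat $E\setminus C$. In this case $T$ does not span any $x_i$ in any $M_{S_j}$, and the contractions do not lower the rank of $T$. In both cases, \eqref{eq:ranks} gives
\[
\sum_{j=1}^s\rk_{N_j}(T)\ge|T|.
\]
By the matroid partition theorem, $X=X_1\sqcup\dots\sqcup X_s$ with $X_j$ independent in $N_j$. Comparing cardinalities, we see that $X_j$ is a basis of $N_j$. Adding $x_i$ to $X_{\sigma(i)}$ for each $i<s$ gives the required partition.
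\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sunflower}]
By Lemma~\ref{lem:union}, the convexity of $t\mapsto (t-s)_+^s$, and \eqref{eq:loads}, we have
\[
g_{S_1}\cdots g_{S_s}\ge s!\sum_W\binom{|L(W)|}s\ge\sum_W\big(|L(W)|-s\big)_+^s\ge g_{B\setminus b}\left(\frac{g_B}{g_{B\setminus b}}-s\right)_+^s,
\]
where $t_+=\max(t,0)$. Apply this to the matroid obtained by replacing every element of $M$ with $q$ parallel copies, keeping $B$ as the basis. This multiplies $g_S$ by $q^{|S|}$ for every $S\subseteq B$. After dividing by $q^{d-1+s}$, we obtain
\[
g_{S_1}\cdots g_{S_s}\ge g_{B\setminus b}\left(\frac{g_B}{g_{B\setminus b}}-\frac sq\right)_+^s.
\]
Letting $q\to\infty$ proves \eqref{eq:sunflower}.
\end{proof}

\section{A submodular approximation}\label{sec:approx}

Barvinok and Samorodnitsky \cite{BS} estimated the size of a set family by its maximum weight under random weights. We use a version of their idea adapted to matroids. Let $(\tau_e)_{e\in E}$ be independent exponential random variables of mean one, so that $\EE\log(1/\tau_e)=\gamma$. For a matroid $Q$ on $E$, define
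\[
\Lambda(Q)=\EE\max_X\sum_{e\in X}\log(1/\tau_e),
\]
where the maximum is over the bases of $Q$.

\begin{proposition}\label{prop:gumbel}
If $Q$ has rank $s$ and $g$ bases, then $\log g\le\Lambda(Q)\le\log g+\gamma s$.
\end{proposition}

\begin{proof}
We may delete the loops and suppose that $s>0$. The lower bound is proved by induction on the size of the ground set. It is clear when every element is a coloop. Otherwise, let $e$ be an element that is not a coloop, and let $g'$ and $g''$ be the numbers of bases of $Q\setminus e$ and $Q/e$. By Jensen's inequality conditional on $\tau_e$ and the induction hypothesis,
\[
\Lambda(Q)\ge\EE\max\big(\log g',\log g''-\log\tau_e\big)=\log g'+\int_0^{g''/g'}\frac{1-e^{-t}}t\,dt.
\]
The integrand is at least $1/(1+t)$, so the right-hand side is at least $\log(g'+g'')$.

For the upper bound, we write $h$ for differential entropy. We first note that a positive random variable $\tau$ with a positive log-concave density on $\RR_{>0}$ satisfies
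\begin{equation}\label{eq:entropy}
h(\tau)\le1+\gamma+\EE\log\tau.
\end{equation}
Indeed, the function $A(t)=-\log\mathbb P(\tau>t)$ is convex with $A(0)=0$, so $A'(t)\ge A(t)/t$. The density of $\tau$ is $A'e^{-A}$, and $A(\tau)$ is exponential of mean one. Hence $h(\tau)=1-\EE\log A'(\tau)\le1-\EE\log A(\tau)+\EE\log\tau$, which is \eqref{eq:entropy}.

Let $p_X$ be the probability that the maximum is attained at $X$. This happens when, for each $e\notin X$, the variable $\tau_e$ is the largest on the fundamental circuit $C(e,X)$. Conditional on this event, the vector $(\tau_x)_{x\in X}$ has density $e^{-\psi}/p_X$ on $\RR_{>0}^X$, where
\[
\psi(t)=\sum_{x\in X}t_x+\sum_{e\notin X}\ \max_{x\in C(e,X)\setminus e}t_x.
\]
Since $\psi$ is homogeneous of degree one, its mean under this density is $s$, so the entropy of the density is $s+\log p_X$. Since $\psi$ is convex, the marginals are log-concave by Pr\'ekopa's theorem. The subadditivity of entropy and \eqref{eq:entropy} give
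\[
\EE\Big[\sum_{x\in X}\log(1/\tau_x)\Bigm|\text{the maximum is attained at $X$}\Big]\le\gamma s-\log p_X.
\]
Averaging over $X$, we get $\Lambda(Q)\le\gamma s-\sum_Xp_X\log p_X\le\gamma s+\log g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $E_t$ be the set of $e$ with $\tau_e\le t$. By the greedy algorithm, the optimal basis of $M_S$ has $\rk_S(E_t)$ elements in $E_t$. Therefore
\[
\Lambda(M_S)=\int_0^\infty\Big(\EE\rk_S(E_t)-|S|\cdot\mathbf 1_{t>1}\Big)\frac{dt}t.
\]
It follows that $\Lambda(M_S)$ is a submodular function of $S\subseteq B$, which vanishes at the empty set. Identify $B$ with $\llbracket d\rrbracket$, and put $w_i=\Lambda(M_{\llbracket i\rrbracket})-\Lambda(M_{\llbracket i-1\rrbracket})$. Submodularity gives $\sum_{i\in S}w_i\le\Lambda(M_S)$, with equality for $S=B$. The sets $S_j=B\setminus I_j$ contain each element of $B$ exactly $m-r$ times, so by Proposition~\ref{prop:gumbel},
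\[
(m-r)\log g_B\le(m-r)\Lambda(M)\le\sum_{j=1}^m\Lambda(M_{S_j})\le\sum_{j=1}^m\log g_{S_j}+\gamma d(m-r).
\]
This is \eqref{eq:dual} with the stated factor.
\end{proof}

\section{Exchange inequalities for augmented Chow rings}\label{sec:chow}

\subsection{Definitions}

Deleting loops does not affect anything in this section, so we suppose that $M$ is loopless. The \emph{augmented Chow ring} $\CH(M)$ is the graded $\RR$-algebra generated by $y_i$ for $i\in E$ and $x_F$ for proper flats $F$, subject to the relations
\[
y_i=\sum_{i\notin F}x_F,\qquad y_ix_F=0\ \ \text{for $i\notin F$},\qquad x_Fx_G=0\ \ \text{for incomparable $F,G$}.
\]
Every $\alpha\in\CH^1(M)$ is uniquely of the form $\sum_F\alpha_Fx_F$, and we set $\alpha_E=0$.

A \emph{cone} is a pair $\sigma=(I,\mathcal F)$, where $\mathcal F$ is a possibly empty chain of proper flats and $I$ is an independent set contained in all of its members. Its \emph{generators} are $y_i$ for $i\in I$ and $x_F$ for $F\in\mathcal F$. A class is \emph{nef} if, for every cone $\sigma$, it has an expression $\sum w_iy_i+\sum a_Fx_F$ in which the generators of $\sigma$ have coefficient zero and the generators of all cones containing $\sigma$ have nonnegative coefficients. The nef classes form the closure of the ample cone of \cite{SS}. We use the following facts from that paper.

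\begin{enumerate}[(C1)]\itemsep 2pt
\item The ring $\CH(M)$ vanishes above degree $d$. There is an isomorphism $\deg_M:\CH^d(M)\to\RR$ that takes the value $1$ on the product of the generators of any maximal cone.
\item Let $G$ be a proper flat, and let $A$ be the Chow ring of the contraction by $G$, which vanishes above degree $d-\rk G-1$. There is a homomorphism of graded algebras $\CH(M)\to A\otimes\CH(M|G)$ that sends $x_K$ to $1\otimes x_K$ for $K\subsetneq G$, into $A\otimes1$ for $K\supsetneq G$, and to $0$ for $K$ incomparable to $G$. If $\xi\in\CH^{d-1}(M)$ is in its kernel, then $\deg_M(x_G\,\xi)=0$.
\item The Hodge--Riemann relations hold. In particular, $(\alpha^2\eta^{d-2})(\beta^2\eta^{d-2})\le(\alpha\beta\eta^{d-2})^2$ for nef classes $\alpha,\beta,\eta$.
\end{enumerate}

By (C1) and repeated use of the definition of nefness, the product of any $x_F$ with $d-1$ nef classes has nonnegative degree. We need a description of nef classes in terms of intervals of flats. For a function $w$ on a finite set, $w(T)$ denotes the sum of its values on $T$.

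\begin{lemma}\label{lem:nef}
A class $\alpha$ is nef if and only if, for all flats $F\subseteq G$, there is a nonnegative function $w$ on $G\setminus F$ such that
\begin{equation}\label{eq:weight}
w(G\setminus K)\le\alpha_K-\alpha_G\quad\text{for all flats $F\subseteq K\subseteq G$, with equality for $K=F$}.
\end{equation}
Moreover, a nef class satisfies $\alpha_G\le\alpha_{F\cap G}\le\alpha_F+\alpha_G$ for any flats $F$ and $G$.
\end{lemma}

\begin{proof}
If $\alpha=\sum w_iy_i+\sum a_Kx_K$, then $\alpha_K=w(E\setminus K)+a_K$. In what follows, $E$ is omitted from any chain in which it appears.

Suppose that $\alpha$ is nef. If $K$ covers $F$, consider the cone $(I,\{K\})$, where $I$ is a basis of $F$. The corresponding expression gives $\alpha_F-\alpha_K=w(K\setminus F)+a_F\ge0$. Thus $\alpha_F$ is a decreasing function of $F$. Next, for $F\subsetneq G$, the expression for the cone $(\varnothing,\{F,G\})$ gives a real function $w$ that satisfies \eqref{eq:weight}. The sets $K\setminus F$, where $K\subseteq G$ covers $F$, partition $G\setminus F$, and \eqref{eq:weight} involves only the sums of $w$ over these sets. These sums satisfy $w(K\setminus F)\ge\alpha_F-\alpha_K\ge0$. Averaging $w$ over each of the sets makes it nonnegative.

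Conversely, let $(I,\{F_1\subsetneq\dots\subsetneq F_k\})$ be a cone, and put $F_0=\cl(I)$ and $F_{k+1}=E$. Let $w$ be zero on $F_0$, and let it be given by \eqref{eq:weight} on each $F_{t+1}\setminus F_t$. Then $a_K=\alpha_K-w(E\setminus K)$ vanishes at every $F_t$ and is nonnegative whenever $F_t\subseteq K\subseteq F_{t+1}$ for some $t$. This is the required expression.

Finally, a function $w$ as in \eqref{eq:weight} for the flats $F\cap G\subseteq E$ gives
\[
\alpha_{F\cap G}=w\big(E\setminus(F\cap G)\big)\le w(E\setminus F)+w(E\setminus G)\le\alpha_F+\alpha_G.\qedhere
\]
\end{proof}

\subsection{Lifting nef classes}

Let $N$ be the matroid of rank $d+1$ obtained from $M$ by adding a coloop $0$. Its flats are $G$ and $G\cup0$, where $G$ is a flat of $M$. There is a ring homomorphism
\[
\theta:\CH(M)\longrightarrow\CH(N),\qquad y_i\longmapsto y_i,\quad x_G\longmapsto x_G+x_{G\cup0}.
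\]
The nef class $y_0$ is the sum of $x_G$ over all flats $G$ of $M$, including $E$. It satisfies $y_0x_G=0$ for these $G$, and hence $y_0^2=0$. Evaluating on the product of the $y_i$ over a basis of $M$, we see that
\begin{equation}\label{eq:fiber}
\deg_N\big(y_0\,\theta(\xi)\big)=\deg_M(\xi)\quad\text{for all $\xi\in\CH^d(M)$}.
\end{equation}

Fix a flat $F$ of $M$. Define an order-preserving map $q$ from the flats of $N$ to the flats of $M$ by
\[
q(G\cup0)=G\quad\text{and}\quad q(G)=G\cap F.
\]
For $\alpha\in\CH^1(M)$, let $\widetilde\alpha\in\CH^1(N)$ be the class with coefficients $\widetilde\alpha_K=\alpha_{q(K)}$. When $M$ is realized by a subspace $V$, this is a combinatorial substitute for the pullback along the addition map $V\times\ell\to V$, where $\ell\subseteq V$ is a general line on which the coordinates in $F$ vanish.

\begin{lemma}\label{lem:lift}
If $\alpha$ is nef, then $\widetilde\alpha$ and $\theta(\alpha)$ are nef.
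\end{lemma}

\begin{proof}
Since $\theta(\alpha)$ is the lift for $F=E$, it is enough to treat $\widetilde\alpha$. Let $K_1\subseteq K_2$ be flats of $N$, and let $w$ be the function given by Lemma~\ref{lem:nef} for $q(K_1)\subseteq q(K_2)$. For $e\in q(K_2)\setminus q(K_1)$, put $\iota(e)=e$ if $e\notin K_1$, and $\iota(e)=0$ if $e\in K_1$.

In the second case, $e\in K_1\setminus q(K_1)$ forces $e\notin F$ and $0\notin K_1$, and then $e\in q(K_2)$ forces $0\in K_2$. Thus $\iota$ takes values in $K_2\setminus K_1$. In both cases, for any flat $K$ of $N$, the condition $\iota(e)\notin K$ implies $e\notin q(K)$. Let $w'$ be the pushforward of $w$ along $\iota$. For $K_1\subseteq K\subseteq K_2$, we have
\[
w'(K_2\setminus K)\le w\big(q(K_2)\setminus q(K)\big)\le\widetilde\alpha_K-\widetilde\alpha_{K_2},
\]
with equality for $K=K_1$. By Lemma~\ref{lem:nef}, the class $\widetilde\alpha$ is nef.
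\end{proof}

\begin{lemma}\label{lem:vanish}
Let $G$ be a flat of $M$ that is not contained in $F$. For any $\alpha_1,\dots,\alpha_d\in\CH^1(M)$, we have
\[
\deg_N\big(x_G\,\widetilde\alpha_1\cdots\widetilde\alpha_d\big)=0.
\]
\end{lemma}

\begin{proof}
Put $G'=G\cap F$, so that $\rk G'<\rk G$. The defining relations show that there is a ring homomorphism
\[
\CH(M|G')\longrightarrow\CH(M|G),\qquad y_i\longmapsto y_i,\quad x_L\longmapsto\sum_{K\cap G'=L}x_K.
\]
Its image $R$ vanishes above degree $\rk G'$.

Since $y_0x_G=0$, we may replace each factor $\widetilde\alpha$ of the product by $\widetilde\alpha-\alpha_{G'}y_0$. In this class, the coefficient of $x_G$ is zero, and the coefficient of $x_K$ for $K\subsetneq G$ is $\alpha_{K\cap G'}-\alpha_{G'}$. The latter depends only on $K\cap G'$, and it vanishes when $K\cap G'=G'$. Hence the homomorphism in (C2), applied to the proper flat $G$ of $N$, sends this class into $A\otimes R$. This algebra vanishes above degree $(d-\rk G)+\rk G'$, which is less than $d$. The product of the $d$ classes is therefore in the kernel.
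\end{proof}

\subsection{Proof of Theorem~\ref{thm:exchange}}

We write $\alpha_{i,F}$ for the coefficient of $x_F$ in $\alpha_i$.

\begin{proposition}\label{prop:flat}
For any nef classes $\alpha_1,\dots,\alpha_d,\beta$ and any proper flat $F$ of $M$, we have
\[
\beta_F\,\Big(\alpha_1\cdots\alpha_d\Big)\le\sum_{i=1}^d\alpha_{i,F}\,\Big(\beta\prod_{j\ne i}\alpha_j\Big).
\]
\end{proposition}

\begin{proof}
Let $\Gamma=\widetilde\alpha_1\cdots\widetilde\alpha_d$, where the lifts are taken with respect to $F$. We estimate $\deg_N(\theta(\beta)\Gamma)$ from both sides.

For the lower bound, write
\[
\theta(\beta)-\beta_F\,y_0=\sum_{G\ne E}\beta_G\,x_{G\cup0}+\sum_G(\beta_G-\beta_F)\,x_G.
\]
By Lemma~\ref{lem:lift}, we have $\deg_N(x_K\Gamma)\ge0$ for every proper flat $K$ of $N$. By Lemma~\ref{lem:nef}, a negative coefficient on the right-hand side can occur only at $x_G$ with $G\not\subseteq F$. Such terms contribute nothing, by Lemma~\ref{lem:vanish}. Since $y_0\widetilde\alpha_i=y_0\theta(\alpha_i)$, the identity \eqref{eq:fiber} gives
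\[
\deg_N\big(\theta(\beta)\Gamma\big)\ge\beta_F\deg_N(y_0\Gamma)=\beta_F\,\Big(\alpha_1\cdots\alpha_d\Big).
\]

For the upper bound, note that the coefficients of
\[
\theta(\alpha_i)+\alpha_{i,F}\,y_0-\widetilde\alpha_i=\sum_G\big(\alpha_{i,G}+\alpha_{i,F}-\alpha_{i,G\cap F}\big)\,x_G
\]
are nonnegative by Lemma~\ref{lem:nef}. We replace $\widetilde\alpha_i$ by the nef class $\theta(\alpha_i)+\alpha_{i,F}y_0$, one factor at a time. At each step the other factors are nef, so the degree does not decrease. Thus
\[
\deg_N\big(\theta(\beta)\Gamma\big)\le\deg_N\Big(\theta(\beta)\prod_{i=1}^d\big(\theta(\alpha_i)+\alpha_{i,F}\,y_0\big)\Big)=\sum_{i=1}^d\alpha_{i,F}\,\Big(\beta\prod_{j\ne i}\alpha_j\Big),
\]
where the equality follows from $\CH^{d+1}(M)=0$, $y_0^2=0$, and \eqref{eq:fiber}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Apply Proposition~\ref{prop:flat} with $\beta=\beta_1$, multiply by the nonnegative number $(x_F\,\beta_2\cdots\beta_d)$, and sum over all proper flats $F$. This gives the first inequality. Taking all $\alpha_i$ equal to $\alpha$ and dividing by $d!$ gives \eqref{eq:siu}.
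\end{proof}

\section{Applications}\label{sec:applications}

Both conjectured inequalities are multiplicative under concatenation of covers, and they are unaffected by members equal to $\varnothing$ or $B$. It is therefore enough to consider covers that have no such members and cannot be decomposed into smaller covers.

\subsection{Bases of matroids of rank four}

\begin{proof}[Proof of Corollary~\ref{cor:rank4}]
Adding a coloop to $M$, to $B$, and to $r$ members of the cover changes none of the probabilities, so we may suppose that $B=\{1,2,3,4\}$. Up to relabeling, there are nine covers to consider. They were found by Shapley \cite{Shapley} and are listed in \cite[Section 1]{HMWX}. We omit the braces from the notation.
\begin{enumerate}[(1)]\itemsep 2pt
\item For $(1,234)$, $(12,34)$, $(12,134,234)$, and $(123,124,134,234)$, the complements of the members partition $B$, and \eqref{eq:dual} follows from \eqref{eq:bip}.
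\item The cover $(1,2,3,4)$ is the known case of singletons. To recall the argument, let $f$ be the basis generating polynomial of $M$. Since $f^{1/d}$ is concave on the nonnegative orthant \cite{AOV,BH}, its tangent plane at $(1,\dots,1)$ gives $f(z)\le g_B\big(\sum_e\Pr(e)z_e/d\big)^d$. Take $z_e=1/\Pr(e)$ for $e\in B$ and $z_e=0$ otherwise.
\item The covers $(1,2,34)$ and $(1,1,23,24,34)$ are sunflower covers with $b=1$.
\item For $(1,23,24,134)$, we multiply the inequalities
\[
\Pr(B)\le\Pr(1)\Pr(23)\Pr(4)\quad\text{and}\quad\Pr(4)\Pr(B)\le\Pr(24)\Pr(134).
\]
The first is Theorem~\ref{thm:sunflower}, and the second is the case $g_{123}\le g_{13}g_2$ of \eqref{eq:bip}.
\item For $(12,13,14,234,234)$, we multiply the inequalities
\[
\Pr(B)^2\le\Pr(1)^2\Pr(234)^2\quad\text{and}\quad\Pr(1)^2\Pr(B)\le\Pr(12)\Pr(13)\Pr(14).
\]
The first follows from \eqref{eq:bip}, and the second is Theorem~\ref{thm:sunflower} for $M/1$.\qedhere
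\end{enumerate}
\end{proof}

\subsection{Nef classes on matroids of rank three}

\begin{proof}[Proof of Corollary~\ref{cor:rank3}]
By continuity, we may suppose that all classes are ample. We discard the indices of multiplicity zero in $B$. Put
\[
H(I)=\log\Big(\beta^{[I]}\alpha^{[d-|I|]}\Big)-\log\binom BI.
\]
The claim is that $\sum_jH(I_j)\ge rH(B)+(m-r)H(\varnothing)$. If $B$ has a single index, then $H(t)=\log(\beta^t\alpha^{d-t})-\log d!$ is concave in $t$ by (C3), and the claim follows. If $B$ is a set with two elements, the claim is \eqref{eq:siu}. So let $d=3$. The concavity just noted gives, for any nef class $\beta$,
\begin{equation}\label{eq:KT}
(\beta^3)(\alpha^3)^2\le(\beta\alpha^2)^3.
\end{equation}

Suppose that $B=\{1,2,3\}$. The covers to consider are $(1,23)$, $(1,2,3)$, and $(12,13,23)$. The first is \eqref{eq:siu}. For the second, rescale so that $(\beta_i\alpha^2)=1$ for all $i$, and apply \eqref{eq:KT} to $\beta_1+\beta_2+\beta_3$. This gives $6(\beta_1\beta_2\beta_3)(\alpha^3)^2\le27$, which is the claim. For the third, rescale so that $(\alpha\beta_1\beta_3)=(\alpha\beta_2\beta_3)=1$. Applying (C3) to $\alpha$, $\beta_1+\beta_2$, and $\eta=\beta_3$, we get
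\[
\Big(\beta_1\beta_2\beta_3\Big)\Big(\beta_3\alpha^{[2]}\Big)\le1=\Big(\beta_1\beta_3\alpha\Big)\Big(\beta_2\beta_3\alpha\Big).
\]
The claim follows on multiplying by the case $(\beta_1\beta_2\beta_3)(\alpha^{[3]})\le(\beta_3\alpha^{[2]})(\beta_1\beta_2\alpha)$ of \eqref{eq:siu}.

Finally, suppose that $B$ has multiplicity vector $(2,1)$. By (C3), we have $2H(1,1)\ge H(0,1)+H(2,1)$. After doubling the cover, we may therefore replace each pair of members $(1,1)$ by $(0,1)$ and $(2,1)$. Apart from $\varnothing$ and $B$, the resulting cover is a concatenation of copies of
\[
\big((0,1),(2,0)\big)\quad\text{and}\quad\big((0,1),(1,0),(1,0)\big).
\]
The claim for the first is \eqref{eq:siu}. For the second, rescale so that $(\beta_1\alpha^2)=(\beta_2\alpha^2)=1$, and apply \eqref{eq:KT} to $2\beta_1+\beta_2$. This gives $12(\beta_1^2\beta_2)(\alpha^3)^2\le27$, which is the claim.
\end{proof}

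\end{document}
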